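\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbf X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title{Low Individual Degree Factors of Sparse Polynomials:\\
Exact Deterministic Algorithms in Fixed Characteristic}
\author{Claude}
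\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding, deterministically, the factors of bounded individual degree of a sparse polynomial whose own degree is unrestricted. Bhattacharjee, Kothary, Rai and Saraf~\cite{BKRS26} compute in quasipolynomial time a list that contains these factors and may also contain non-factors. Let $f$ be an $n$-variate $s$-sparse polynomial of individual degree $D$, and let $d$ be a constant. We show the following.
\begin{enumerate}
\item Over finite fields of fixed characteristic, the $t$-sparse irreducible factors of $f$ of individual degree at most $d$ can be computed \emph{exactly}, with multiplicities, in deterministic time $\poly(n,s,t,D)$. In particular, all irreducible multilinear factors and all factors of constant degree are found in polynomial time. With no bound on $t$, the algorithm is exact and takes quasipolynomial time.

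\item Over the same fields, one can decide whether a $t$-sparse polynomial of individual degree at most $d$ divides $f$ in deterministic time $\poly(n,s,t,\log D)$. For these fields this settles the first open question of~\cite{BKRS26}, which asks for a quasipolynomial-time test for multilinear divisors.

\item Over $\Q$ too, a list containing all $t$-sparse irreducible factors of individual degree at most $d$ can be computed in polynomial time. Here the list may still contain non-factors.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial is $s$-sparse if it has at most $s$ monomials. Randomized algorithms for factoring such polynomials go back to von zur Gathen and Kaltofen~\cite{GK85} and to Kaltofen and Trager~\cite{KT90}. Identity testing and interpolation for this class have been derandomized~\cite{KS01}, but factoring has been much more resistant. The deterministic algorithm for constant-depth circuits in~\cite{BKRSS25} applies to it and takes subexponential time; see also~\cite{BKRRSS26}.

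More is known when the \emph{input} has bounded individual degree. Bhargava, Saraf and Volkovich~\cite{BSV20} factor such a polynomial in quasipolynomial time. Chuyoon and Shpilka~\cite{CS26} find its sparse divisors in polynomial time. The first main theorem of Bhattacharjee, Kothary, Rai and Saraf~\cite{BKRS26} lists candidate circuits for all of its factors in polynomial time. In each of these bounds, and in Volkovich's divisibility test~\cite{Vol17}, the individual degree of the input appears in the exponent.

This paper concerns the case in which only the \emph{factors} are restricted. In characteristic zero, Kumar, Ramanathan and Saptharishi~\cite{KRS24} and Dutta, Sinhababu and Thierauf~\cite{DST24} find the factors of constant total degree in quasipolynomial time, using the divisibility test of Forbes~\cite{For15}. That test takes quasipolynomial time already for quadratic divisors. Volkovich~\cite{Vol15} asked for the multilinear factors of a general sparse polynomial, and~\cite{DST24} asked for the sparse factors of bounded individual degree in quasipolynomial time. The algorithms of~\cite{CGKPS21} for multilinear factors allow exponents written in binary, but they are either randomized or exponential in the number of variables, and they need characteristic zero or large characteristic.

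The closest result to ours is Main Theorem~2 of~\cite{BKRS26}. Given an $s$-sparse $f$ of individual degree $D$, it computes in time $\poly(n,s^{d^2\log n},D^{d\log s})$ a list containing every factor of individual degree at most $d$ that has no monomial divisor. If only $t$-sparse factors are wanted, the time is $\poly(n,t,D^{d\log s})$. Two limitations remain. The time is superpolynomial even for multilinear factors, and the algorithm cannot tell which members of the list divide $f$. Removing the non-factors is the first open problem of that paper.

\subsection{Our Results}

We remove both limitations over finite fields of fixed characteristic, such as $\F_2$ and its extensions. Over $\Q$ we remove the first one.

\paragraph{Exact factoring in fixed characteristic.}
The following running time is polynomial whenever $p$ and $d$ are constants.

\begin{theorem}[Main Theorem]\label{thm:main}
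Let $\F$ be a finite field of characteristic $p$. There is a deterministic algorithm that, given a nonzero $s$-sparse $f\in\F[X_1,\dots,X_n]$ of individual degree at most $D$ and integers $d,t$, outputs exactly those irreducible factors of $f$ that are $t$-sparse and have individual degree at most $d$. Each factor is output as a sum of monomials, together with its multiplicity. The running time is
\[
\poly\bigl(n,\ s,\ \log|\F|,\ D^{d},\ t^{\,p+d}\bigr).
\]
\end{theorem}

Nothing is assumed about the other factors of $f$. Known bounds on $t$ give three consequences.

\begin{corollary}\label{cor:main}
Fix a prime $p$ and an integer $d$. For $\F$ and $f$ as above, the following can be computed deterministically and exactly, with multiplicities.
\begin{enumerate}
\item All irreducible multilinear factors of $f$, in time $\poly(n,s,D,\log|\F|)$.
\item All irreducible factors of total degree at most $d$, in time $\poly(n,s,D,\log|\F|)$.
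\item All irreducible factors of individual degree at most $d$, in time $\poly(s^{\log n},D,\log|\F|)$.
\end{enumerate}
The exponents in these bounds depend on $p$ and $d$.
\end{corollary}

Thus the questions of~\cite{Vol15} and~\cite{DST24} quoted above both have polynomial-time answers in fixed characteristic.

\begin{remark}
A polynomial-time algorithm cannot list the reducible factors as well. The example $\prod_{i\le\log s}(X_i^D-1)$ of~\cite{CS26,BKRS26} has $(D+1)^{\log s}$ multilinear divisors when $\F$ contains $D$ distinct $D$-th roots of unity. No information is lost: the divisors of individual degree at most $d$ are the products of the factors in Corollary~\ref{cor:main}(3) that respect the multiplicities and the degree bound.
\end{remark}

\paragraph{Divisibility testing.}
The main new ingredient is a divisibility test whose cost depends only polylogarithmically on the degree of the dividend. For a prime $p$ and $d\ge1$, put
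\begin{equation}\label{eq:kappa}
k=\lceil\log_p(2d)\rceil,\qquad \kappa=(p-1)k .
\end{equation}

\begin{theorem}[Divisibility test]\label{thm:div}
Let $\F$ be a finite field of characteristic $p$. Let $f\in\F[X_1,\dots,X_n]$ be nonzero and $s$-sparse, of individual degree at most $D$, with exponents written in binary. Let $g$ be nonconstant and $t$-sparse, of individual degree at most $d$. The largest $e\ge0$ with $g^e\mid f$ can be computed deterministically in time $\poly(n,s,\log D,\log|\F|,t^{\kappa})$.
\end{theorem}

The divisor $g$ need not be irreducible, so the test can also be applied directly to the list of~\cite{BKRS26}. For comparison, Cao, Qiu, Huang, Feng and Gao~\cite{CQHFG26} prove a $\mathsf{coNP}$-hardness result for sparse divisibility when the characteristic and the degree of the divisor may both be exponentially large.

\begin{remark}
Theorem~\ref{thm:div} cannot be obtained by writing down the quotient. Over $\F_2$, take $g=\sum_iX_i$ and $f=\sum_iX_i^D$ with $D=2^\ell$. Then $f/g=\prod_{j<\ell}\bigl(\sum_iX_i^{2^j}\bigr)$ has $n^{\log D}$ monomials.
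\end{remark}

\paragraph{Listing candidates.}
The second ingredient does not use the characteristic. For irreducible factors and constant $d$, it replaces the term $D^{d\log s}$ of~\cite{BKRS26} by a polynomial.

\begin{theorem}[Candidate list]\label{thm:list}
Let $\F$ be $\Q$ or a finite field. Let $f\in\F[X_1,\dots,X_n]$ be nonzero and $s$-sparse, of individual degree at most $D$. One can deterministically compute a list of $t$-sparse polynomials of individual degree at most $d$ that contains every irreducible factor of $f$ satisfying these two bounds. The time is polynomial in $n$, $s$, $(Dt)^d$ and the bit length of the coefficients. Over a finite field of characteristic $p$ it also depends polynomially on $p$.
\end{theorem}

We do not obtain an exact algorithm in characteristic zero. Also, Corollary~\ref{cor:main}(3) is only quasipolynomial, because the available bound on the size of its output is quasipolynomial.

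\subsection{Proof Overview}

The algorithm lists candidates, discards the reducible ones, and tests the rest for divisibility. We describe the divisibility test first.

\subsubsection{The Divisibility Test}

For simplicity take $\F=\F_2$.

\paragraph{Step 1: Halving the degree.}
We have $g\mid f$ if and only if $g^2=g(\X^2)$ divides $fg$. Sort the monomials of $fg$ by their exponent vectors modulo $2$, and halve the exponents within each class. The resulting polynomials are called the \emph{sections} of $fg$, and $g$ divides $f$ exactly when it divides all of them. After about $\log D$ rounds every polynomial has degree no larger than that of $g$ in each variable, and divisibility is trivial to check.

This use of section (or Cartier) operators is classical. It underlies the proofs of Christol's theorem and its extensions~\cite{CKMR80,DL87,AB12,BCCD19}, and Derksen's work on linear recurrences~\cite{Der07}. By itself it is too slow for us. Each round can multiply the total number of monomials by $t$, which gives $s\cdot t^{\log D}$ in the end.

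\paragraph{Step 2: Keeping a basis.}
Divisibility by $g$ is a linear condition, and for Laurent polynomials it is unaffected by multiplication by a monomial. So we translate each section to make its leading monomial $1$, and retain only a basis of the translated sections. Retaining a basis in each layer is the idea of the identity test of Raz and Shpilka~\cite{RS05}. It helps only if the dimension is small, and the obvious bound is exponential in $n$.

\paragraph{Step 3: Bounding the dimension.}
After translation, each exponent vector is a difference of two exponent vectors of a single section. In one round, such a difference $z$ is replaced by $(z+b-b')/2$, where $b,b'$ are exponent vectors of $g$. The choices of $b,b'$ made more than $\log(2d)$ rounds ago contribute less than $1/2$ to each coordinate. Since the result is an integer vector, it is determined by the initial difference and the recent choices. Hence all the translated sections of a round are supported on one set of size $s^2t^{O(\log 2d)}$, however many rounds have passed.

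\subsubsection{Candidates and Irreducibility}

As in~\cite{KT90,DST24,CS26,BKRS26}, we restrict $f$ to a constant number of variables, keeping one variable $Y$ alive, and then factor and interpolate. The restriction of an irreducible $g$ may acquire factors that do not involve $Y$, and it is unclear how to identify them. In~\cite{BKRS26} the missing information is supplied by recursing on an extreme coefficient of $f$, which costs $D^{d\log s}$.

We choose a restriction under which no such factors appear. It is a family of rational curves that passes through all the interpolation points and degenerates to the union of the axis-parallel lines through a point $\alpha$. It then suffices that the $Y$-coefficients of $g$ have no common zero on those lines. As in~\cite{Vol17,CS26}, such a condition is certified by sparse resultants. Our resultants involve only $g$, so the degree of $f$ does not enter the exponent.

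Finally, we test each candidate for irreducibility with Niederreiter's differential equation~\cite{Nie93}; see~\cite{Gao03} for a related method for dense multivariate polynomials. A rounding argument like that of Step~3 shows that polynomially many unknowns suffice.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Theorem~\ref{thm:div} is proved in Section~\ref{sec:div}, and Theorem~\ref{thm:list} in Section~\ref{sec:list}. These two sections are independent. Section~\ref{sec:main} contains the irreducibility test and the proof of the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We assume $n,s,t,D\ge2$ and $1\le d\le D$. A finite field is given by a defining polynomial over $\F_p$. Factors are scaled so that their lexicographically leading coefficient is $1$. Logarithms with no indicated base are binary.

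\subsection{Notation}

Let $\cR=\F[X_1^{\pm1},\dots,X_n^{\pm1}]$ be the ring of Laurent polynomials. For nonzero $h\in\cR$, let $\supp(h)\subseteq\Z^n$ be its set of exponent vectors, and put
\[
\Delta(h)=\{a-a' : a,a'\in\supp(h)\}.
\]
The \emph{width} $w_i(h)$ is the largest exponent of $X_i$ in $h$ minus the smallest. Widths add under multiplication. We write $\overline h$ for $h$ divided by its lexicographically leading monomial. Thus
\[
\supp(\overline h)\subseteq\Delta(\overline h)=\Delta(h).
\]
Sums of subsets of $\Z^n$ are Minkowski sums, while $p\cdot S$ denotes $\{pz:z\in S\}$.

The parameter $\kappa$ of~\eqref{eq:kappa} satisfies
\begin{equation}\label{eq:kappabound}
\kappa\le\max\{p,4d\}.
\end{equation}
This is clear if $k=1$. If $k\ge2$, then $\kappa\le2(p-1)(k-1)\le2(p^{k-1}-1)<4d$.

\subsection{Section Operators}

Let $\F$ have characteristic $p$. Every $h\in\cR$ has a unique expression
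\[
h=\sum_{r\in\{0,\dots,p-1\}^n}\X^r\cdot(\Lambda_rh)(\X^p),\qquad \Lambda_rh\in\cR,
\]
where $\X^r=X_1^{r_1}\cdots X_n^{r_n}$ and $\X^p=(X_1^p,\dots,X_n^p)$. The $\Lambda_rh$ are the \emph{sections} of $h$. At most $|\supp(h)|$ of them are nonzero, and these are found by sorting the monomials of $h$. For a nonzero section,
\begin{equation}\label{eq:section}
p\cdot\Delta(\Lambda_rh)\subseteq\Delta(h)\qquad\text{and}\qquad w_i(\Lambda_rh)\le w_i(h)/p .
\end{equation}
Let $g^{[j]}$ be obtained from $g$ by raising each coefficient to the power $p^j$. It has the same support as $g$, and $g^p=g^{[1]}(\X^p)$.

\subsection{Resultants}

For nonzero polynomials $u,v$, the resultant $\Res_T(u,v)$ is the determinant of their Sylvester matrix with respect to the variable $T$. We use two standard facts.
\begin{itemize}
\item The resultant is zero if and only if $u$ and $v$ have a common factor of positive $T$-degree.
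\item Homogenize $u,v$ to binary forms of degrees $\deg_Tu$ and $\deg_Tv$, and specialize the other variables in some field. If the two specialized forms have a common zero other than $(0,0)$, then the specialized resultant is zero.
\end{itemize}
If $u,v$ are $t$-sparse of individual degree at most $d$, then the resultant has at most $(2d)!\,t^{2d}$ monomials and individual degree at most $2d^2$. It can be expanded with $\poly(n,(dt)^d)$ operations.

When one variable is distinguished, we call it $Y$ and call the others $X_1,\dots,X_m$, where $m=n-1$. A nonzero $g\in\F[\X,Y]$ is \emph{$Y$-primitive} if each of its nonconstant factors involves $Y$. An irreducible polynomial that involves $Y$ is $Y$-primitive. For a new variable $Y'$ and each $X_i$ that occurs in $g$, define
\[
\rho_i(g)=\Res_{X_i}\bigl(g(\X,Y),\,g(\X,Y')\bigr).
\]

\begin{lemma}\label{lem:primitive}
A nonzero polynomial $g$ is $Y$-primitive if and only if $\rho_i(g)\ne0$ for every $X_i$ that occurs in $g$.
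\end{lemma}

\begin{proof}
A common factor of $g(\X,Y)$ and $g(\X,Y')$ involves neither $Y$ nor $Y'$. So the common factors are exactly the factors of $g$ in $\F[\X]$. One of them involves $X_i$ if and only if $\rho_i(g)=0$.
\end{proof}

\subsection{Sparse Polynomials and Dense Factorization}

\begin{theorem}[{\cite{KS01}; see also \cite[Theorem 3.2]{CS26}}]\label{thm:ks}
Let $\K$ be $\Q$ or a finite field with at least $\poly(n,\tau,\delta)$ elements. The following subsets of $\K^n$ have size $\poly(n,\tau,\delta)$ and can be constructed in deterministic polynomial time.
\begin{enumerate}
\item A set that contains, for any collection of at most $n$ nonzero $\tau$-sparse polynomials of individual degree at most $\delta$, a point at which none of them vanishes.
\item A set such that any $\tau$-sparse polynomial of individual degree at most $\delta$ can be reconstructed, in deterministic polynomial time, from its values on the set.
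\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Kal85,Len85}]\label{thm:dense}
A nonzero polynomial of degree $\delta$ in three variables can be factored into irreducibles deterministically. Over $\Q$ the time is polynomial in $\delta$ and the bit length of the coefficients. Over a finite field $\K$ of characteristic $p$ it is $\poly(\delta,p,\log|\K|)$.
\end{theorem}

The next bounds are needed only for Corollary~\ref{cor:main}.

\begin{theorem}[\cite{Vol15,BSV20}]\label{thm:sparsity}
Let $g$ divide a nonzero $n$-variate $s$-sparse polynomial. If $g$ is multilinear, then it is $s$-sparse. If $g$ has individual degree at most $d$, then it is $s^{O(d^2\log n)}$-sparse.
\end{theorem}

As observed in~\cite{BKRS26}, no bound on the degree of the multiple is required. The only property of the multiple that is used is that it forces the Newton polytope of $g$ to have at most $s$ vertices.

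\section{Testing Divisibility in Positive Characteristic}\label{sec:div}

In this section we prove Theorem~\ref{thm:div}. Divisibility refers to the ring $\cR$ unless stated otherwise. The first lemma describes one round of the test.

\begin{lemma}\label{lem:descent}
Let $g,h\in\cR$ with $g\ne0$, and let $e\ge1$. Put $e'=\lceil e/p\rceil$ and $c=pe'-e$, so that $0\le c\le p-1$. Then
\[
g^e\mid h\quad\Longleftrightarrow\quad (g^{[1]})^{e'}\mid\Lambda_r(hg^c)\ \text{ for every } r .
\]
\end{lemma}

\begin{proof}
Let $u=(g^{[1]})^{e'}$. Then $g^{e+c}=u(\X^p)$, so $g^e\mid h$ if and only if $u(\X^p)\mid hg^c$. If $hg^c=u(\X^p)v$, then $\Lambda_r(hg^c)=u\cdot\Lambda_rv$ by uniqueness of the sections. Conversely, if $\Lambda_r(hg^c)=uv_r$ for all $r$, then $hg^c=u(\X^p)\sum_r\X^rv_r(\X^p)$.
\end{proof}

The second lemma will bound the number of monomials that appear in a round.

\begin{lemma}[Rounding lemma]\label{lem:rounding}
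Let $E_0,W\subseteq\Z^n$ be finite and nonempty, with $\|w\|_\infty\le(p-1)d$ for all $w\in W$. Define
\[
E_{j+1}=\{z\in\Z^n : pz\in E_j+W\}.
\]
If $p^k\ge2d$, then $|E_j|\le|E_0|\cdot|W|^k$ for every $j\ge0$.
\end{lemma}

\begin{proof}
By induction on $j$, every $z\in E_j$ has a representation
\[
p^jz=a+\sum_{i=0}^{j-1}p^iv_i,\qquad a\in E_0,\quad v_0,\dots,v_{j-1}\in W .
\]
This proves the bound for $j\le k$. Let $j>k$, and suppose that $z,z'\in E_j$ have representations with the same $a$ and the same $v_{j-k},\dots,v_{j-1}$. Subtracting them gives
\[
p^j\|z-z'\|_\infty\le 2(p-1)d\sum_{i=0}^{j-k-1}p^i=2d\,(p^{j-k}-1)<p^j .
\]
Both vectors are integral, so $z=z'$. Hence $z$ is determined by one element of $E_0$ and $k$ elements of $W$.
\end{proof}

\begin{algorithm}[ht]
\caption{Deciding whether $g^e$ divides $f$ in $\cR$}\label{alg:div}
\KwData{nonzero $f,g$ as in Theorem~\ref{thm:div}, and an integer $1\le e\le D$}
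\KwResult{accept if $g^e\mid f$ in $\cR$, and reject otherwise}
Let $\ell$ be the least integer with $p^\ell>D$, and set $e_0=e$ and $\cB_0=\{\overline f\}$\;
\For{$j=0,\dots,\ell-1$}{
Set $e_{j+1}=\lceil e_j/p\rceil$ and $c_j=pe_{j+1}-e_j$\;
For each $h\in\cB_j$, expand $h\cdot(g^{[j]})^{c_j}$ and compute its nonzero sections\;
Let $\cL_{j+1}$ consist of $\overline u$ for all these sections $u$\;
Let $\cB_{j+1}$ be a maximal $\F$-linearly independent subset of $\cL_{j+1}$\;
}
Accept if and only if every $h\in\cB_\ell$ is a scalar multiple of $\overline{g^{[\ell]}}$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Since $g$ is nonconstant, the answer is at most $D$. By binary search it suffices to decide, for a given $1\le e\le D$, whether $g^e$ divides $f$ in $\F[\X]$. This holds if and only if $g^e\mid f$ in $\cR$ and, for each $i$, the smallest exponent of $X_i$ in $f$ is at least $e$ times the smallest exponent of $X_i$ in $g$. The second condition is checked directly. We show that Algorithm~\ref{alg:div} decides the first. Note that $\cB_{j+1}$ is a \emph{subset} of $\cL_{j+1}$, so each of its members is a translate of an actual section.

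\paragraph{The invariant.}
We claim that, for every $j$,
\begin{equation}\label{eq:invariant}
g^e\mid f\quad\Longleftrightarrow\quad (g^{[j]})^{e_j}\mid h\ \text{ for all }h\in\cB_j .
\end{equation}
This holds for $j=0$ because monomials are units of $\cR$. By Lemma~\ref{lem:descent}, the right side for $j$ holds if and only if $(g^{[j+1]})^{e_{j+1}}$ divides every member of $\cL_{j+1}$. The multiples of a fixed Laurent polynomial form an $\F$-vector space, and $\cB_{j+1}$ has the same span as $\cL_{j+1}$. This proves~\eqref{eq:invariant} for $j+1$.

\paragraph{The final test.}
For all $h\in\cB_j$ and all $i$ we have
\begin{equation}\label{eq:width}
w_i(h)\le e_j\,w_i(g)+D/p^j .
\end{equation}
This is clear for $j=0$. If it holds for $h\in\cB_j$, then by~\eqref{eq:section} a nonzero section of $h\cdot(g^{[j]})^{c_j}$ has width at most
\[
\frac{(e_j+c_j)\,w_i(g)+D/p^j}{p}=e_{j+1}\,w_i(g)+D/p^{j+1},
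\]
as required.

Now $e_\ell=\lceil e/p^\ell\rceil=1$ and $D/p^\ell<1$. Widths are integers, so $w_i(h)\le w_i(g)$ for all $h\in\cB_\ell$ and all $i$. If $g^{[\ell]}$ divides such an $h$, the quotient has width zero in every variable, and is therefore a single term. Since $h=\overline h$, it follows that $g^{[\ell]}\mid h$ if and only if $h$ is a scalar multiple of $\overline{g^{[\ell]}}$. With~\eqref{eq:invariant}, this proves correctness.

\paragraph{The size of the lists.}
Let $E_0=\Delta(f)$, and let $W$ be the sum of $p-1$ copies of $\Delta(g)$. Then $|E_0|\le s^2$ and $|W|\le t^{2(p-1)}$, and every $w\in W$ satisfies $\|w\|_\infty\le(p-1)d$. Define $E_j$ as in Lemma~\ref{lem:rounding}.

We claim that $\Delta(h)\subseteq E_j$ for every $h\in\cL_j$, where $\cL_0=\cB_0$. Suppose this is true for $j$, and let $h\in\cB_j$. Since $0\in\Delta(g)$ and $c_j\le p-1$,
\[
\Delta\bigl(h\cdot(g^{[j]})^{c_j}\bigr)\subseteq E_j+W .
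\]
By~\eqref{eq:section}, every nonzero section $u$ of this product satisfies $\Delta(\overline u)=\Delta(u)\subseteq E_{j+1}$. This proves the claim.

Each $h\in\cL_j$ has $\supp(h)\subseteq\Delta(h)$. So all members of $\cL_j$ are supported on the single set $E_j$. By Lemma~\ref{lem:rounding},
\[
|\cB_j|\le|E_j|\le M:=s^2t^{2\kappa}.
\]

\paragraph{Running time.}
There are $O(\log D)$ rounds. In one round, at most $M$ polynomials with at most $M$ terms each are multiplied by a polynomial with at most $t^{p-1}$ terms. This gives at most $M^2t^{p-1}$ nonzero sections. We find $\cB_{j+1}$ by Gaussian elimination on a matrix with that many rows and at most $M$ columns. By~\eqref{eq:width}, all exponents have $O(\log(pD))$ bits. The total time is $\poly(n,M,\log D,\log|\F|)$.
\end{proof}

\section{Listing Candidate Factors in Polynomial Time}\label{sec:list}

In this section we prove Theorem~\ref{thm:list}. We compute in a field $\K\supseteq\F$ with at least $N_0$ elements, where $N_0=\poly(n,s,(Dt)^d)$ is large enough for all the choices below. If $|\F|\ge N_0$ we take $\K=\F$. Otherwise we find an extension of size between $N_0$ and $N_0^2$ by exhaustive search. We distinguish one variable $Y$ and call the others $X_1,\dots,X_m$.

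\paragraph{A substitution that preserves primitivity.}
Fix a point $\alpha\in\K^m$, distinct nonzero elements $c_1,\dots,c_m\in\K$, and nonzero polynomials $\gamma_1,\dots,\gamma_m\in\K[U]$ with $\gamma_i(0)=0$. For nonzero $h\in\F[\X,Y]$ define
\begin{equation}\label{eq:star}
h^*(U,Z,Y)=\prod_{i=1}^m(Z-c_i)^{\deg_{X_i}h}\cdot
h\Bigl(\alpha_1+\frac{\gamma_1(U)}{Z-c_1},\ \dots,\ \alpha_m+\frac{\gamma_m(U)}{Z-c_m},\ Y\Bigr).
\end{equation}
This is a polynomial in $\K[U,Z,Y]$, and $(gh)^*=g^*h^*$. Expanding one monomial at a time shows that $\deg_Zh^*\le\sum_i\deg_{X_i}h$, and that the coefficient of this power of $Z$ is $h(\alpha,Y)$.

\begin{definition}
The point $\alpha$ is \emph{admissible} for $g$ if $g(\alpha,Y)\ne0$ and, for every $X_i$ that occurs in $g$, the resultant $\rho_i(g)$ remains a nonzero polynomial in $Y,Y'$ after substituting $\X=\alpha$.
\end{definition}

\begin{lemma}\label{lem:curve}
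If $\alpha$ is admissible for $g$, then every nonconstant factor of $g^*$ in $\K[U,Z,Y]$ involves $Y$.
\end{lemma}

\begin{proof}
Suppose that a nonconstant $\pi\in\K[U,Z]$ divides $g^*$. The leading coefficient of $\pi$ in $Z$ lies in $\K[U]$. It divides the leading coefficient of $g^*$ in $Z$, which is the nonzero polynomial $g(\alpha,Y)$. So it is a constant, and we may assume that $\pi$ is monic in $Z$, of positive degree.

Let $\Omega$ be an algebraic closure of $\K(U)$, and extend the $U$-adic valuation to $\Omega$. Let $\mathcal O$ be the valuation ring. Its residue field contains $\K$. Choose $\zeta\in\Omega$ with $\pi(U,\zeta)=0$. As $\pi$ is monic, $\zeta\in\mathcal O$.

Put $d_i=\deg_{X_i}g$, and homogenize $g$ separately in each $X_i$:
\[
G\bigl((S_1,T_1),\dots,(S_m,T_m),Y\bigr)=\prod_{i}T_i^{d_i}\cdot g(S_1/T_1,\dots,S_m/T_m,Y).
\]
Consider the pairs
\[
P_i=\bigl(\alpha_i(\zeta-c_i)+\gamma_i(U),\ \zeta-c_i\bigr)\in\Omega^2 .
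\]
None of them is $(0,0)$, because $\gamma_i\ne0$. In $\Omega[Y]$ we have
\begin{equation}\label{eq:vanish}
G(P_1,\dots,P_m,Y)=g^*(U,\zeta,Y)=0,
\end{equation}
and this remains true if each $P_i$ is multiplied by a nonzero scalar.

The $c_i$ have distinct residues. So there is an index $i$ such that $\zeta-c_j$ is a unit of $\mathcal O$ for every $j\ne i$. For such $j$, rescale $P_j$ to $(\alpha_j+\gamma_j(U)/(\zeta-c_j),\,1)$. Its residue is $(\alpha_j,1)$, because $\gamma_j(0)=0$. Rescale $P_i$ so that both coordinates lie in $\mathcal O$ and one is a unit, and call its residue $\xi\ne(0,0)$.

Let $b(S_i,T_i,Y)$ be obtained from $G$ by setting $(S_j,T_j)=(\alpha_j,1)$ for all $j\ne i$. Reducing~\eqref{eq:vanish} to the residue field gives $b(\xi,Y)=0$ as a polynomial in $Y$. If $d_i=0$, this says $g(\alpha,Y)=0$. If $d_i>0$, then $\xi$ is a common zero of the binary forms $b(S_i,T_i,Y)$ and $b(S_i,T_i,Y')$, so $\rho_i(g)$ vanishes at $\X=\alpha$. Both conclusions contradict admissibility.
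\end{proof}

\paragraph{Passing through the interpolation points.}
By Theorem~\ref{thm:ks}(2), fix points
\[
(\beta_1,y_1),\dots,(\beta_N,y_N)\in\K^m\times\K,\qquad N=\poly(n,t,d),
\]
from which $t$-sparse polynomials of individual degree at most $d$ can be reconstructed. Fix distinct nonzero $u_1,\dots,u_{N+1}\in\K$. Given $\alpha$, let $\gamma_i$ be the polynomial of degree at most $N+1$ with
\begin{equation}\label{eq:gamma}
\gamma_i(0)=0,\qquad \gamma_i(u_j)=c_i(\alpha_i-\beta_{j,i})\quad(1\le j\le N),\qquad \gamma_i(u_{N+1})=1 .
\end{equation}
These polynomials are nonzero and vanish at $0$, as required. Substituting in~\eqref{eq:star} gives
\begin{equation}\label{eq:values}
g^*(u_j,0,y_j)=\prod_i(-c_i)^{\deg_{X_i}g}\cdot g(\beta_j,y_j)\qquad(1\le j\le N).
\end{equation}
The scalar on the right is nonzero and does not depend on $j$.

Finally, apply Theorem~\ref{thm:ks}(1) in the variables $\X,Y,Y'$, with sparsity $\max\{s,(2d)!\,t^{2d}\}$ and individual degree $\max\{D,2d^2\}$. Let $\cH\subseteq\K^m$ be the projection of the resulting set to the $\X$-coordinates.

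\begin{algorithm}[ht]
\caption{Listing candidate irreducible factors}\label{alg:list}
\KwData{$f$, a degree bound $d$ and a sparsity bound $t$}
\KwResult{a list $\cL$ of $t$-sparse polynomials of individual degree at most $d$}
Set $\cL=\emptyset$\;
\ForEach{choice of the variable $Y$, and each $\alpha\in\cH$ with $f(\alpha,Y)\ne0$}{
Compute the $\gamma_i$ from~\eqref{eq:gamma}, expand $f^*$, and factor it over $\K$\;
Let $\pi_1,\dots,\pi_q$ be its irreducible factors that involve $Y$, listed with multiplicity\;
\ForEach{$I\subseteq\{1,\dots,q\}$ with $1\le|I|\le d$}{
Run sparse reconstruction on the values $\prod_{i\in I}\pi_i(u_j,0,y_j)$, $1\le j\le N$, and abandon it if it fails or exceeds its time bound\;
If it returns a nonconstant $t$-sparse polynomial of individual degree at most $d$, scale its leading coefficient to $1$, and add it to $\cL$ if its coefficients then lie in $\F$\;
}}
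\Return{$\cL$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We show that Algorithm~\ref{alg:list} has the required properties. Let $g$ be a $t$-sparse irreducible factor of $f$ of individual degree at most $d$, and let $Y$ be a variable that occurs in $g$. By Lemma~\ref{lem:primitive}, all the $\rho_i(g)$ are nonzero. These resultants and $f$ are at most $n$ polynomials within the bounds used to define $\cH$. So some $\alpha\in\cH$ keeps all of them nonzero. Then $f(\alpha,Y)\ne0$, hence $g(\alpha,Y)\ne0$, and $\alpha$ is admissible for $g$.

For this $\alpha$, the polynomial $f^*$ is nonzero and is divisible by $g^*$. By Lemma~\ref{lem:curve}, every irreducible factor of $g^*$ involves $Y$. There are at most $d$ of them, counted with multiplicity, since $\deg_Yg^*\le d$. There is at least one: otherwise~\eqref{eq:values} would make $g$ constant on the interpolation set, and hence constant. So $\prod_{i\in I}\pi_i$ is a nonzero scalar multiple of $g^*$ for one of the sets $I$ that are tried. By~\eqref{eq:values}, the reconstruction algorithm then receives the values of a nonzero scalar multiple of $g$. Thus $g$ is added to $\cL$.

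For the running time, $|\cH|=\poly(n,s,(Dt)^d)$, because $d\le D$. Each $f^*$ has three variables and degree $O(nDN)$. Over $\Q$ its coefficients have polynomial bit length when the $c_i$ and $u_j$ are small integers. So it can be expanded, and factored by Theorem~\ref{thm:dense}, within the stated time. Finally $q\le\deg_Yf^*\le D$, so at most $(D+1)^d$ sets $I$ are tried for each $Y$ and $\alpha$.
\end{proof}

\section{Recovering Exactly the Irreducible Factors}\label{sec:main}

A member of the list may divide $f$ and still be reducible. Its own factors need not be $t$-sparse, so we cannot detect this by comparing members of the list. We use the following test, in which the description of the solution space is Niederreiter's~\cite{Nie93}.

\begin{lemma}\label{lem:irred}
Let $\F$ be a finite field of characteristic $p$. Let $g$ be a nonconstant $n$-variate $t$-sparse polynomial over $\F$, of individual degree at most $d$. Its irreducibility over $\F$ can be decided deterministically in time $\poly(n,\log|\F|,(dt)^d,t^\kappa)$.
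\end{lemma}

\begin{proof}
If all partial derivatives of $g$ vanish, then $g$ is a $p$-th power and is reducible. Otherwise choose $Y$ with $\partial_Yg\ne0$. Expand $\Res_Y(g,\partial_Yg)$ and the resultants $\rho_i(g)$. If one of them is zero, then $g$ is reducible. If none is zero, then $g$ is $Y$-primitive and has only simple roots as a polynomial in $Y$ over $\F(\X)$. In that case $g=g_1\cdots g_\nu$, where the $g_i$ are irreducible, pairwise non-associate, and involve $Y$. It remains to compute $\nu$.

\paragraph{The solution space.}
Consider the $\F_p$-linear equation
\begin{equation}\label{eq:nied}
\partial_Y^{\,p-1}\bigl(Ag^{p-1}\bigr)+A^p=0,\qquad A\in\F[\X,Y],\quad\deg_YA<\deg_Yg .
\end{equation}
Over an algebraic closure of $\F(\X)$, write
\[
\frac Ag=\sum_{\varphi}\frac{a_\varphi}{Y-\varphi},\qquad a_\varphi=\frac{A(\X,\varphi)}{\partial_Yg(\X,\varphi)},
\]
where $\varphi$ runs over the roots of $g$. We have $\partial_Y(g^p)=0$, and $\partial_Y^{\,p-1}(Y-\varphi)^{-1}=-(Y-\varphi)^{-p}$ by Wilson's theorem. So dividing~\eqref{eq:nied} by $g^p$ turns it into
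\[
\sum_\varphi\frac{a_\varphi^p-a_\varphi}{(Y-\varphi)^p}=0 .
\]
Thus $A$ is a solution if and only if every $a_\varphi$ lies in $\F_p$.

In that case, let $\varphi$ be a root of $g_i$. The polynomial $A-a_\varphi\partial_Yg\in\F[\X,Y]$ vanishes at $Y=\varphi$. By Gauss's lemma $g_i$ is irreducible over $\F(\X)$, so this polynomial vanishes at every root of $g_i$. Hence $a_\varphi$ depends only on $i$. It follows that the $\nu$ polynomials $(g/g_i)\,\partial_Yg_i$ form an $\F_p$-basis of the solutions. In particular, $YA$ has individual degree at most $d$ for every solution $A$.

\paragraph{The support of a solution.}
Let $A$ be a nonzero solution. Put $S=\supp(YA)\subseteq\{0,\dots,d\}^n$ and $V=\supp(g^{p-1})$. Multiplying~\eqref{eq:nied} by $Y^p$ and comparing supports gives
\[
p\cdot S\subseteq S+V .
\]
Applying this $k$ times, with $k$ as in~\eqref{eq:kappa}, shows that every $z\in S$ satisfies
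\[
p^kz=z'+\sum_{i=0}^{k-1}p^iv_i\qquad\text{for some } z'\in S,\ v_i\in V .
\]
The coordinates of $z'$ lie between $0$ and $d<p^k$. So $z$ is obtained by rounding up each coordinate of $p^{-k}\sum_ip^iv_i$. Let $S^*$ be the set of all vectors obtained by such rounding. It is computable from $g$, has at most $|V|^k\le t^\kappa$ elements, and contains $\supp(YA)$ for every nonzero solution $A$.

Now restrict~\eqref{eq:nied} to those $A$ for which $YA$ is supported on $S^*$. This loses no solutions. It gives a linear system over $\F_p$ with $\poly(t^\kappa,\log|\F|)$ unknowns and equations. The dimension of its kernel is $\nu$, and $g$ is irreducible if and only if $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the list of Theorem~\ref{thm:list} and delete repetitions. Discard the reducible members using Lemma~\ref{lem:irred}. For each remaining $g$, use Theorem~\ref{thm:div} to find the largest $e$ with $g^e\mid f$, and output $(g,e)$ if $e\ge1$.

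Every polynomial that is output is an irreducible factor of $f$ within the given sparsity and degree bounds. Conversely, every such factor is in the list and passes both tests. By~\eqref{eq:kappabound} and the inequalities $d\le D$ and $p\le t^p$, all three stages take time $\poly(n,s,\log|\F|,D^d,t^{p+d})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), apply Theorem~\ref{thm:main} with $d=1$ and $t=s$. This covers all multilinear factors by Theorem~\ref{thm:sparsity}. For (2), take $t=(n+1)^d$, which bounds the number of monomials of degree at most $d$, and keep the factors of total degree at most $d$. For (3), take $t=s^{O(d^2\log n)}$ from Theorem~\ref{thm:sparsity}.
\end{proof}

\section{Future Directions and Open Questions}

\begin{enumerate}
\item Does Theorem~\ref{thm:main} have an analogue over $\Q$? Theorem~\ref{thm:list} supplies the candidates, so for multilinear factors the missing piece is a polynomial-time divisibility test. Our test expands $g^{p-1}$, and therefore does not give one by reduction modulo a large prime.

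\item Fix $p$ and $d$. Does every factor of individual degree at most $d$ of an $s$-sparse polynomial have $\poly(n,s)$ monomials, \emph{whatever the degree of that polynomial}? If so, Corollary~\ref{cor:main}(3) holds in polynomial time with no change to the algorithm.

\item In fixed characteristic, Theorem~\ref{thm:div} costs $t^{O(\log 2d)}$ for a divisor of individual degree $d$. Can this be reduced to $\poly(t,d)$?
\end{enumerate}

\begin{thebibliography}{BKRRSS26}

\bibitem[AB12]{AB12}
B.~Adamczewski and J.~P. Bell.
On vanishing coefficients of algebraic power series over fields of positive characteristic.
\emph{Invent. Math.} 187, 2012.

\bibitem[BCCD19]{BCCD19}
A.~Bostan, X.~Caruso, G.~Christol and P.~Dumas.
Fast coefficient computation for algebraic power series in positive characteristic.
In \emph{ANTS XIII}, 2019. arXiv:1806.06543.

\bibitem[BKRRSS26]{BKRRSS26}
S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi and S.~Saraf.
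Deterministic factorization of constant depth circuits from whitebox PIT.
arXiv:2611.09035, 2026.

\bibitem[BKRS26]{BKRS26}
S.~Bhattacharjee, R.~Kothary, S.~S. Rai and S.~Saraf.
Deterministic algorithms for low individual degree factors of sparse polynomials.
arXiv:2606.27293, 2026.

\bibitem[BKRSS25]{BKRSS25}
S.~Bhattacharjee, M.~Kumar, V.~Ramanathan, R.~Saptharishi and S.~Saraf.
Deterministic factorization of constant-depth algebraic circuits in subexponential time.
In \emph{FOCS}, 2025.

\bibitem[BSV20]{BSV20}
V.~Bhargava, S.~Saraf and I.~Volkovich.
Deterministic factorization of sparse polynomials with bounded individual degree.
\emph{J. ACM} 67(2), 2020.

\bibitem[CGKPS21]{CGKPS21}
A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki.
Computing the multilinear factors of lacunary polynomials without heights.
\emph{J. Symbolic Comput.} 104, 2021. arXiv:1311.5694.

\bibitem[CKMR80]{CKMR80}
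G.~Christol, T.~Kamae, M.~Mend\`es France and G.~Rauzy.
Suites alg\'ebriques, automates et substitutions.
\emph{Bull. Soc. Math. France} 108, 1980.

\bibitem[CQHFG26]{CQHFG26}
Y.~Cao, R.~Qiu, Q.-L. Huang, R.~Feng and X.-S. Gao.
Sparse polynomial divisibility test over finite field is CoNP-hard.
arXiv:2606.12130, 2026.

\bibitem[CS26]{CS26}
A.~Chuyoon and A.~Shpilka.
On factorization of sparse polynomials of bounded individual degree.
arXiv:2603.07589, 2026.

\bibitem[Der07]{Der07}
H.~Derksen.
A Skolem--Mahler--Lech theorem in positive characteristic and finite automata.
\emph{Invent. Math.} 168, 2007.

\bibitem[DL87]{DL87}
J.~Denef and L.~Lipshitz.
Algebraic power series and diagonals.
\emph{J. Number Theory} 26, 1987.

\bibitem[DST24]{DST24}
P.~Dutta, A.~Sinhababu and T.~Thierauf.
Derandomizing multivariate polynomial factoring for low degree factors.
In \emph{APPROX/RANDOM}, 2024. arXiv:2411.17330.

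\bibitem[For15]{For15}
M.~A. Forbes.
Deterministic divisibility testing via shifted partial derivatives.
In \emph{FOCS}, 2015.

\bibitem[Gao03]{Gao03}
S.~Gao.
Factoring multivariate polynomials via partial differential equations.
\emph{Math. Comp.} 72, 2003.

\bibitem[GK85]{GK85}
J.~von zur Gathen and E.~Kaltofen.
Factoring sparse multivariate polynomials.
\emph{J. Comput. System Sci.} 31, 1985.

\bibitem[Kal85]{Kal85}
E.~Kaltofen.
Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization.
\emph{SIAM J. Comput.} 14, 1985.

\bibitem[KRS24]{KRS24}
M.~Kumar, V.~Ramanathan and R.~Saptharishi.
Deterministic algorithms for low degree factors of constant depth circuits.
In \emph{SODA}, 2024.

\bibitem[KS01]{KS01}
A.~Klivans and D.~Spielman.
Randomness efficient identity testing of multivariate polynomials.
In \emph{STOC}, 2001.

\bibitem[KT90]{KT90}
E.~Kaltofen and B.~Trager.
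Computing with polynomials given by black boxes for their evaluations: greatest common divisors, factorization, separation of numerators and denominators.
\emph{J. Symbolic Comput.} 9, 1990.

\bibitem[Len85]{Len85}
A.~K. Lenstra.
Factoring multivariate polynomials over finite fields.
\emph{J. Comput. System Sci.} 30, 1985.

\bibitem[Nie93]{Nie93}
H.~Niederreiter.
A new efficient factorization algorithm for polynomials over small finite fields.
\emph{Appl. Algebra Engrg. Comm. Comput.} 4, 1993.

\bibitem[RS05]{RS05}
R.~Raz and A.~Shpilka.
Deterministic polynomial identity testing in non-commutative models.
\emph{Comput. Complexity} 14, 2005.

\bibitem[Vol15]{Vol15}
I.~Volkovich.
Deterministically factoring sparse polynomials into multilinear factors and sums of univariate polynomials.
In \emph{APPROX/RANDOM}, 2015.

\bibitem[Vol17]{Vol17}
I.~Volkovich.
On some computations on sparse polynomials.
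In \emph{APPROX/RANDOM}, 2017.

\end{thebibliography}
\end{document}
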